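\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\VV}{\mathbb V}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\ov}{\overline}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bF}{\mathbf F}
\newcommand{\Jsk}{\mathrm J^{\mathrm{sk}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
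\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\title[Kohnen's limit process]{Kohnen's limit process\\ in arbitrary degree and weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Kohnen's limit process applies to every Siegel modular form of type $(\frac12,k-\frac12)$ in the kernel of Maass' matrix-valued Laplace operator. The degree $n\ge2$, the integer $k$, and the level are arbitrary, and no growth condition is needed. The limit is a harmonic skew-Maass-Jacobi form, and it is skew-holomorphic if $k>\frac{n+3}2$. For $k>\frac{n+2}2$ these scalar-valued forms are all Eisenstein series. In degree $2$ we extend the process to a space of vector-valued forms, from which it produces every skew-holomorphic Jacobi form of weight $k\ge2$, cusp forms included.
\end{abstract}

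\maketitle

\section{Introduction}

The Fourier-Jacobi coefficients of a holomorphic Siegel modular form are holomorphic Jacobi forms, and in degree $2$ the Maass lift leads back from Jacobi forms to Siegel modular forms (see \cite{EZ}). Skoruppa's skew-holomorphic Jacobi forms \cite{Sko}, which Arakawa \cite{Ara} extended to higher degree, are not visible in this way. Kohnen \cite{Ko1,Ko2} proposed to look for them in the asymptotics of real-analytic Siegel modular forms.

Let $n=g+1\ge2$, and write a point of the Siegel upper half space $\HH_n$ as
\[
Z=X+iY=\begin{pmatrix}\tau&z\\ \tp z&\tau'\end{pmatrix},\qquad \tau=x+iy\in\HH_g,\quad z=u+iv\in\C^g,\quad \tau'=x'+iy'.
\]
Put $e(w):=e^{2\pi iw}$. For a function $F=\sum_m\phi_m(\tau,z,y')e(mx')$ and $m>0$, Kohnen's limit and its normalization in weight $k$ are
\[
\cL_m(F):=\lim_{y'\to\infty}e^{2\pi my'}\phi_m(\tau,z,y'),\qquad
\cK_m(F):=\det y^{\frac12-k}\,\cL_m\bigl(\det Y^{k-\frac12}F\bigr).
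\]
Kohnen found that $\cK_m(F)$ is a skew-holomorphic Jacobi form if $F$ is the Eisenstein series of degree $2$ and type $(\frac12,k-\frac12)$. He asked for a space of Siegel modular forms with this property.

For $k\in\Z$ and a subgroup $\Gamma\subset\Sp_n(\Z)$ of finite index, let $\MM_k^{(n)}(\Gamma)$ be the space of smooth functions on $\HH_n$ that transform under $\Gamma$ with type $(\frac12,k-\frac12)$ and lie in the kernel of Maass' operator $\Omega_{\frac12,k-\frac12}$. We impose no growth condition. The main theorem of Bringmann, Raum, and Richter \cite{BRR} treats $n=2$, $\Gamma=\Sp_2(\Z)$, odd $k\ne1,3$, and $F$ of polynomial growth. It states that $\cK_m(F)$ is a harmonic skew-Maass-Jacobi form if $k<0$, and a skew-holomorphic Jacobi form if $k>3$ and $\xi^{(2)}_{\frac12,k-\frac12}F=0$. The last condition means that $\det(\partial_Z)F=0$. In the same setting, Raum and Richter \cite{RR} later showed that for $k>3$ the Eisenstein series spans the whole space, so that this condition is automatic there.

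Our first theorem removes the restrictions on degree, weight, level, and growth.

\begin{thm}\label{main}
Let $n\ge2$, $k\in\Z$, $F\in\MM^{(n)}_k(\Gamma)$, and $m>0$.
\begin{enumerate}[(a)]
\item The function $F$ has moderate growth.
\item The limit $\cK_m(F)$ exists, locally uniformly with all derivatives. It is a harmonic skew-Maass-Jacobi form of degree $n-1$, weight $k$, and index $m$.
\item If $k>\frac{n+3}2$, then $\cK_m(F)$ is skew-holomorphic. For the other $k$ this holds if the $2\times2$ minors of $\partial_Z$ annihilate $F$.
\end{enumerate}
\end{thm}

We also extend the result of \cite{RR} to all degrees and levels, and beyond the range $k>n+1$ in which the Eisenstein series converge.

\begin{thm}\label{eis}
Let $n\ge2$ and $k>\frac{n+2}2$. A form in $\MM_k^{(n)}(\Gamma)$ is determined by its values at the zero-dimensional cusps, and it is the value of an analytically continued Siegel Eisenstein series. In particular, $\MM_k^{(n)}(\Sp_n(\Z))$ has dimension $1$ for odd $k$ and $0$ for even $k$.
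\end{thm}

Raum and Richter already observed that the scalar-valued space is too small to account for the space $\Jsk_{k,m}$ of skew-holomorphic Jacobi forms of degree $1$. They point out that a complete answer to Kohnen's question calls for a lift of cusp forms to vector-valued forms, and they announce it for a sequel to \cite{RR}, which to our knowledge has not appeared. We give such an answer. Definition~\ref{defV} introduces a space $\VV_k(\Gamma)$ of forms $\bF$ of degree $2$ and weight $\det^{1-k}\mathrm{Sym}^{2k-2}$, cut out by first order differential equations. Let $F_0$ be the component of $\bF$ that is invariant under the Jacobi group, and put $\cK_m(\bF):=y^{\frac12-k}\cL_m(F_0)$.

\begin{thm}\label{vec}
Let $n=2$ and $k\ge2$.
\begin{enumerate}[(a)]
\item For $\bF\in\VV_k(\Gamma)$ and $m>0$, the limit $\cK_m(\bF)$ exists and is a skew-holomorphic Jacobi form of weight $k$ and index $m$.
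\item For every integer $m\ge1$ there are a subgroup $\Gamma_m\subset\Sp_2(\Z)$ of finite index, containing the full Jacobi group, and an explicit linear map $\phi\mapsto\bF_\phi$ from $\Jsk_{k,m}$ to $\VV_k(\Gamma_m)$ such that $\cK_m(\bF_\phi)=\phi$. One has $\Gamma_1=\Sp_2(\Z)$.
\end{enumerate}
\end{thm}

\begin{remarks}\
\begin{enumerate}
\item Theorem~\ref{main}(a) is a Koecher principle of the kind conjectured by Miatello and Wallach \cite{MiW} (see also \cite{MT}). Our proof uses the whole system $\Omega F=0$, and it says nothing about general eigenfunctions.
\item Some lower bound for $k$ is needed in Theorem~\ref{main}(c), as the Eisenstein series with $k<0$ in \cite{BRR} show. We do not prove that $\frac{n+3}2$ is optimal. The method of deducing holomorphy from square integrability and positivity goes back to Weissauer \cite{Wei}. For Fourier-Jacobi coefficients of Eisenstein series of higher degree, see Ikeda \cite{Ike}.
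\item Non-holomorphic Saito-Kurokawa lifts and their theta kernels are known from Piatetski-Shapiro \cite{PS}, Bruinier \cite[Example 5.13]{Bru}, Miyazaki \cite{Miy}, and Miyazaki and Saito \cite{MS}. Miyazaki \cite{Miy2} also studied Fourier-Jacobi expansions of vector-valued Eisenstein series. We unfold the theta integral in the manner of Kudla \cite{Kud} (see also \cite{Hof}). What Theorem~\ref{vec} adds is the limit process on all of $\VV_k(\Gamma)$ and the fact that it inverts the lift. We do not claim that every element of $\VV_k(\Gamma_m)$ is a lift.
\end{enumerate}
\end{remarks}

Section~\ref{s2} studies the differential equations and proves the Koecher principle. Section~\ref{s3} treats large weights and proves Theorem~\ref{eis}. Section~\ref{s4} introduces the relevant Jacobi forms. In Section~\ref{s5} we carry out the limit process and prove Theorems~\ref{main} and~\ref{vec}.

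\section{Differential operators and Fourier expansions}\label{s2}

We write $A[B]:=\tp BAB$, and $\min Y$ for the minimum of $Y$ on $\Z^n\setminus\{0\}$. Define $p,q\in\R^g$ and $t>0$ by
\[
z=\tau p+q,\qquad t=y'-y[p]=\det Y/\det y,
\]
and put $\theta:=t\partial_t$. The Heisenberg group $H$ is generated by the translations in $u$ and $x'$ and the maps $Z\mapsto Z\bigl[\begin{smallmatrix}1_g&*\\0&1\end{smallmatrix}\bigr]$. Its orbits are the level sets of $(\tau,t)$. The Jacobi group is $G^{\mathrm J}:=\Sp_g(\R)\ltimes H$. It preserves $t$.

\subsection{The Laplace operator}

Let $\partial_{ab}:=\frac{1+\delta_{ab}}2\,\partial/\partial Z_{ab}$ be the entries of $\partial_Z$, and define $\ov\partial_{ab}$, $\partial^X_{ab}$, $\partial^Y_{ab}$ likewise. For real $\alpha,\beta$, Maass' operator is
\[
\Omega_{\alpha,\beta}:=-4Y\,\tp{(Y\partial_{\ov Z})}\partial_Z-2i\beta Y\partial_Z+2i\alpha Y\partial_{\ov Z}.
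\]
We call $F$ \emph{harmonic of type} $(\alpha,\beta)$ if $\Omega_{\alpha,\beta}F=0$, that is, if
\begin{equation}\label{hua}
\sum_{c,d}Y_{cd}\,\ov\partial_{ac}\partial_{bd}F+\tfrac{i\beta}2\partial_{ab}F-\tfrac{i\alpha}2\ov\partial_{ab}F=0\qquad(1\le a,b\le n).
\end{equation}
The symmetric and antisymmetric parts of this system are
\begin{gather}
\sum_{c,d}Y_{cd}\bigl(\partial^X_{ac}\partial^X_{bd}+\partial^Y_{ac}\partial^Y_{bd}\bigr)F+(\alpha+\beta)\partial^Y_{ab}F-i(\alpha-\beta)\partial^X_{ab}F=0,\label{sym}\\
\sum_{c,d}Y_{cd}\bigl(\partial^X_{ac}\partial^Y_{bd}-\partial^X_{bc}\partial^Y_{ad}\bigr)F=0.\label{alt}
\end{gather}
Throughout, $s:=\alpha+\beta-\frac{n+1}2$. If $\alpha-\beta\in\Z$ and $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp_n(\R)$, put
\[
(F|M)(Z):=\det(CZ+D)^{\beta-\alpha}\,|\det(CZ+D)|^{-2\beta}F(MZ).
\]
This action preserves harmonicity, and $\tr\Omega_{\alpha,\beta}$ is an invariant elliptic operator \cite[\S8]{Ma2}. Hence harmonic functions are real-analytic and satisfy uniform interior estimates on balls of radius $1$ in the invariant metric.

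We call $F$ \emph{modular} if it is invariant under a principal congruence subgroup $\Gamma(N)$ with $N\ge3$. For $n\ge2$ every subgroup of finite index contains such a group \cite{BMS}. We say that $F$ has \emph{moderate growth} if $|F|\ll(\tr Y+\tr Y^{-1})^{O(1)}$.

The vector fields $\cD_c:=\partial_{z_c}+2p_c\partial_{\tau'}$ $(1\le c\le g)$ are invariant under $H$ and tangent to its orbits. Put $\Box:=-\sum y_{cd}\cD_c\ov\cD_d$. Since $\partial_{z_c}p_d=(y^{-1})_{cd}/2i$, the case $a=b=n$ of \eqref{hua} reads
\begin{equation}\label{fiber}
\Bigl(-\tfrac14\Box+t\,\partial_{\tau'}\partial_{\ov{\tau'}}+\tfrac{i\beta}2\partial_{\tau'}-\tfrac i2\bigl(\alpha-\tfrac g2\bigr)\partial_{\ov{\tau'}}\Bigr)F=0.
\end{equation}

\begin{lemma}\label{schur}
Let $\{1,\dots,n\}=I\sqcup J$ with $d:=|I|\ge1$. Put $Y_0:=Y_{II}-Y_{JJ}^{-1}[Y_{JI}]$ and $L:=Y_0\partial_{Y_0}$. If $F$ is harmonic and depends only on $Z_{JJ}$ and $Y_0$, then $(L^2+sL)F=0$. Moreover, $\Pi(\tr L)F=0$ for a nonzero polynomial $\Pi$ that depends only on $d$ and $s$.
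\end{lemma}

\begin{proof}
Evaluate \eqref{sym} for $a,b\in I$ at $Y_{IJ}=0$. The terms with both summation indices in $J$ add up to $-\frac{n-d}2(\partial_{Y_0})_{ab}F$. Since $L^2=Y_0\,\tp{(Y_0\partial_{Y_0})}\partial_{Y_0}+\frac{d+1}2L$, the first claim follows. It gives $\tr(L^j)F=(-s)^{j-1}\tr(L)F$.

The $\GL_d(\R)$-invariant operators in $Y_0$ form the polynomial algebra in $\tr L,\dots,\tr L^d$ \cite[\S6]{Ma2}. So $\tr L^{d+1}$ is a polynomial in these, of weight at most $d+1$. By Newton's identities it contains the monomial $(\tr L)^{d+1}$, and all its other monomials have at most $d$ factors. Applying this identity to $F$ yields a polynomial $\Pi$ of degree $d+1$.
\end{proof}

We record the commutation rule
\begin{equation}\label{comm}
[L_{ab},L_{cd}]=\tfrac12(\delta_{bc}L_{ad}-\delta_{ad}L_{cb}).
\end{equation}

\subsection{Fourier series expansions}

For the rest of this section, $n\ge2$ and $F=\sum_Ta(Y,T)e^{i\tr(TX)}$ is harmonic and modular. Nothing is assumed about its growth.

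\begin{prop}\label{subexp}
Fix $y$, and fix $T$ with $T_{nn}\ne0$. There is a constant $C$ such that $|a(Y,T)|\le\exp(C\log^2(2y'))$ for all $v$ and all $t\ge1$.
\end{prop}

\begin{proof}
Replace $F(Z)$ by $F(Z[U])$, where $U\in\GL_n(\Q)$ has last row $(0,\dots,0,1)$. This preserves $t$ and changes $y'$ by a bounded factor, so we may assume that $T$ is diagonal. Write $a(Y):=a(Y,T)$. We use two facts.
\begin{enumerate}[(i)]
\item By \eqref{alt}, $a(UY\,\tp U)=a(Y)$ for $U=\exp(ST)$ with $S$ real and antisymmetric.
\item The set $\mathcal Y_\delta:=\{\min Y\ge\delta,\ \det Y\le1/\delta\}$ is compact modulo any subgroup of finite index in $\GL_n(\Z)$. Hence $F$ and its invariant derivatives in $Y$ are bounded for $Y\in\mathcal Y_\delta$, and so are those of $a$.
\end{enumerate}
The matrices $Y$ in the statement satisfy $\min Y\ge\min(1,\min y)$ and $\det Y=t\det y$.

\emph{Singular $T$.} We may take $T=\diag(0_d,T_1)$ with $T_1$ invertible and $1\le d\le g$. Write
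\[
Y\bigl[\begin{smallmatrix}\xi\\ \eta\end{smallmatrix}\bigr]=Y_0[\xi]+Y_1[\eta+B\xi]\qquad(\xi\in\R^d,\ \eta\in\R^{n-d}).
\]
By (i), $a=a(Y_0,Y_1)$ does not depend on $B$. Put $\epsilon_0:=\det Y^{-1/d}$. The form $\epsilon_0Y_0$ is bounded, because $Y_0$ is at most the upper left block of $y$. So there are $O(\det(\epsilon_0Y_0)^{-1/2})$ integral $\xi$ with $\epsilon_0Y_0[\xi]<1$.

Choose $B$ uniformly at random modulo $1$. For integral $\xi\ne0$ and $\delta<1$, the probability that $Y_1[\eta+B\xi]<\delta$ for some integral $\eta$ is $O(\delta^{1/2}\det Y_1^{-1/2})$. Now $\det(\epsilon_0Y_0)\det Y_1=1$ and $\min Y_1\ge\min Y$. Hence, for a small fixed $\delta$, there is a $B$ for which the forms with data $(\epsilon Y_0,Y_1,B)$ lie in $\mathcal Y_\delta$ for $\epsilon_0\le\epsilon\le2\epsilon_0$. By (ii), $a(\epsilon Y_0,Y_1)=O(1)$ on this interval. By Lemma~\ref{schur} this function of $\epsilon$ solves the fixed Euler equation $\Pi(\epsilon\partial_\epsilon)a=0$. Therefore $a(Y_0,Y_1)\ll t^{O(1)}$.

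\emph{Nonsingular $T$.} Every $Y$ is moved to a diagonal matrix by the identity component of the orthogonal group of $T$. So by (i), $a(Y)=W(\lambda)$, where the eigenvalues $\lambda_j$ of $TY$ are listed in any order with $\lambda_jT_{jj}>0$, and $W(\lambda):=a(T^{-1}\diag(\lambda))$ is real-analytic. Adding $\epsilon$ to the entries $Y_{ij}$ and $Y_{ji}$ of a diagonal matrix changes $\lambda_j$ by $T_{ii}T_{jj}\epsilon^2/(\lambda_j-\lambda_i)+O(\epsilon^4)$. Thus the diagonal entries of \eqref{sym} become a system of Muirhead's type \cite{Mui}:
\begin{equation}\label{muir}
\lambda_j\partial_j^2W+(\alpha+\beta)\partial_jW+\frac12\sum_{i\ne j}\frac{\lambda_i}{\lambda_j-\lambda_i}(\partial_j-\partial_i)W+(\alpha-\beta-\lambda_j)W=0.
\end{equation}
Put $\vartheta_j:=\lambda_j\partial_j$ for $j\le g$ and $\vartheta_n:=\partial_n$. The ring
\[
\mathcal R:=\C\bigl[\lambda_1,\dots,\lambda_g,\ \lambda_n^{-1},\ \lambda_i/(\lambda_i-\lambda_j)\ (i\ne j)\bigr]
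\]
is stable under all $\vartheta_j$. Multiply \eqref{muir} by $\lambda_j$ if $j\le g$, and divide it by $\lambda_n$ if $j=n$. This expresses $\vartheta_j^2W$ as an $\mathcal R$-linear combination of $W$ and the $\vartheta_iW$. By induction on the order, the vector $\mathbf W:=(\prod_{j\in S}\vartheta_jW)_{S\subset\{1,\dots,n\}}$ satisfies $\vartheta_j\mathbf W=M_j\mathbf W$ with matrices $M_j$ over $\mathcal R$.

We may suppose that $y'$ is large. The symmetric matrix $Y^{1/2}TY^{1/2}$ is the sum of a matrix whose spectrum depends only on $y$, and a matrix of rank one and trace $T_{nn}y'$. So we can arrange that $\lambda_n=T_{nn}y'+O(1)$ and $\lambda_j=O(1)$ for $j\le g$. The determinant then shows that $|\lambda_j|\gg1/y'$. Put $\sigma_j:=\log|\lambda_j|$.

By continuity, the same value of $\lambda_n$ is attained by a matrix with $t=1$, and that matrix lies in a fixed set $\mathcal Y_\delta$. Move its coordinates $\sigma_1,\dots,\sigma_g$ by at most $1$ to separate them. By (ii) we obtain a point $\sigma^*$ with
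\[
\sigma^*_n=\sigma_n,\qquad |\sigma_i^*-\sigma_j^*|\gg1\ \ (i\ne j),\qquad \mathbf W(\sigma^*)=O(1).
\]
Write $\sigma=\sigma^*+l\,\mathbf d$ with $|\mathbf d|=1$, $\mathbf d_n=0$, and $0\le l\ll\log y'$, and put $\sigma(\zeta):=\sigma^*+\zeta\mathbf d$.

On the strip $|\im\zeta|\le1$, the linear differential equation for $\mathbf W(\sigma(\zeta))$ is singular only at the zeros $\zeta_{ij}$ of $\sigma_i(\zeta)-\sigma_j(\zeta)$. These are real, and $|\zeta_{ij}|\gg1$. Since $\mathbf W(\sigma(\zeta))$ is analytic on the real axis, it extends holomorphically to the strip. Choose $l'\in[l+1,l+2]$ at distance $\gg1$ from all $\zeta_{ij}$. On the boundary of the rectangle $0\le\re\zeta\le l'$, $|\im\zeta|\le1$, each nonconstant difference satisfies
\[
|\sigma_i(\zeta)-\sigma_j(\zeta)|=|\sigma^*_i-\sigma^*_j|\,|1-\zeta/\zeta_{ij}|\gg1/l'.
\]
To use this, we check that the poles of the $M_j$ can be avoided at bounded cost. The system is nonsingular on the two convex tubes
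\[
\mathcal T_\pm:=\{\sigma\in\C^n:\ 0<\pm\im\sigma_1<\dots<\pm\im\sigma_n<\pi\},
\]
and, for fixed large $\sigma_n$, on the analogous tubes in $\sigma_1,\dots,\sigma_g$ with $\re\sigma_j<\sigma_n-1$. So $\mathbf W$ continues holomorphically to the latter from their real edge. Let $\rho:=\frac1n(1,2,\dots,g,0)$. On the vertical segments from $\sigma^*$ to $\sigma^*\pm i\rho$, and on the segments from there to $\sigma\pm i\rho$, all differences $\sigma_i-\sigma_j$ have modulus $\gg1$. Hence the $M_j$ are bounded there, and Gronwall's inequality gives $\mathbf W(\sigma\pm i\rho)\ll e^{O(l)}$.

Now apply the rectangle construction to the line $\zeta\mapsto\sigma+\zeta\rho$, with $|\im\zeta|\le1$ and with vertical sides in $1\le\pm\re\zeta\le2$ at distance $\gg1$ from the real singularities. The $M_j$ are bounded on this contour, which passes through $\zeta=\pm i$. So $\mathbf W\ll e^{O(l)}$ on it, and the maximum principle gives $W(\lambda)\ll e^{O(l)}\ll y'^{\,O(1)}$. This is stronger than the claim.
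\end{proof}

\subsection{Fourier-Jacobi expansions}\label{modes}

For fixed $(\tau,t)$, a smooth function $F$ that is invariant under $H\cap\Gamma(N)$ lives on the compact nilmanifold $\cN:=(H\cap\Gamma(N))\backslash H$, with measure $dp\,du\,dx'$. Let $F_m:=\phi_m\,e(mx')$ for $m\in\frac1N\Z$, and put $\mu:=2\pi m$. If $m\ne0$, then
\begin{equation}\label{schr}
F_m=\sum_{r\in N^{-1}\Z^g}f_r\bigl(\tau,\ y^{1/2}(p+\tfrac r{2m}),\ t\bigr)\;e\bigl(mx'+\tp ru+\tfrac{x[r]}{4m}\bigr).
\end{equation}
Here $f_r(\tau,\xi,t)$ depends only on $r$ modulo $2mN\Z^g$. It is a Schwartz function of $\xi\in\R^g$ that depends smoothly on $(\tau,t)$. The operator $\Box$ acts on $f_r$ as the harmonic oscillator $-\frac14\Delta_\xi+\mu^2|\xi|^2-\frac{g\mu}2$, which is nonnegative and is diagonalized by Hermite functions. For $m>0$ its eigenvalues are $j\mu$ with $j=0,1,2,\dots$. For $m=0$, the operator $\Box$ is diagonalized by the characters in $(p,q)$, and its eigenvalue is positive unless the character is trivial.

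This gives an orthogonal basis of $L^2(\cN)$ that does not depend on $t$. By \eqref{fiber}, the coefficient $w(t)$ of $F$ at a basis vector with $\Box$-eigenvalue $\lambda\ge0$ satisfies
\begin{equation}\label{ode}
\theta^2w+s\,\theta w=(\mu^2t^2+\lambda t-\nu\mu t)\,w,\qquad \nu:=\alpha-\beta-\tfrac g2 .
\end{equation}
If $(\mu,\lambda)\neq(0,0)$, this is Whittaker's or Bessel's equation. It has a line of \emph{recessive} solutions, which decay as $t\to\infty$. Every other solution is asymptotic to a power of $t$ times a nonzero multiple of $e^{|\mu|t}$, or of $e^{2\sqrt{\lambda t}}$ if $\mu=0$.

\begin{prop}\label{rec}
If $F$ is harmonic and modular, then all its coefficients $w$ with $(\mu,\lambda)\ne(0,0)$ are recessive.
\end{prop}

\begin{proof}
Let $m\ne0$. The function $f_r\,e(x[r]/4m)$ is periodic in $x$, and its Fourier coefficients are certain $a(Y,T)$ with $T_{nn}=\mu$. By Proposition~\ref{subexp}, their integrals against a Hermite function are $e^{o(t)}$, and hence recessive. Thus the Wronskian of $w\,e(x[r]/4m)$ with a recessive solution has vanishing Fourier coefficients in $x$, and so it is zero.

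Let $m=0$. After replacing $F$ by $F|\gamma$ with $\gamma\in\Sp_g(\Z)$, we may assume that the character is $e(\rho p_g)$ with $\rho\ne0$. The corresponding term $F_*=f(\tau,t)e(\rho p_g)$ is harmonic and independent of $u$ and $x'$. For $L:=Y\partial_Y$ we have $L_{cn}=\frac12\partial_{p_c}$ if $c\le g$. So \eqref{alt} with $b=n$ gives $\partial^X_{ag}F_*=0$. Equation \eqref{sym} with $b=n$ gives $(L^2+sL)_{an}F_*=0$, which by \eqref{comm} implies
\[
L_{ag}F_*=0\quad(a<g),\qquad (L_{gg}+L_{nn}+s+\tfrac12)F_*=0 .
\]
Restricting to $v=0$, we find that $f(\tau,t)=t^{-s-\frac12}f_0\bigl(\tau_0,\,t\,(y^{-1})_{gg}\bigr)$, where $\tau_0$ is the upper left block of $\tau$ of size $g-1$.

For $j\ge1$, the point $\diag(\tau_0,i/(Nji+1))$ is equivalent to $\diag(\tau_0,i)$ under $\Gamma(N)\cap\Sp_g(\Z)$. Hence $F=O(j^{\alpha+\beta})$ on the fiber over this point at $t=1$, and $f_0(\tau_0,1+N^2j^2)=O(j^{\alpha+\beta})$. This rules out exponential growth of $f(\tau,t)$ in $\sqrt t$.
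\end{proof}

\subsection{A Koecher principle}

We will use the following observation twice. Suppose that a real function $w$ tends to $0$ and satisfies $\theta^2w=P\,\theta w+Qw$ on $[t_0,\infty)$, with $P$ real and $Q>0$. Then $w$ has no positive local maximum and no negative local minimum, so $|w|$ is nonincreasing.

\begin{prop}\label{koecher}
If $n\ge2$, then every harmonic modular $F$ has moderate growth.
\end{prop}

\begin{proof}
In \eqref{ode}, the function $V:=\mu^2t^2+\lambda t$ is nondecreasing, and $|\nu\mu t|\le\frac12(V+\nu^2)$. While $V\le\nu^2+1$, the coefficients are bounded and Gronwall's inequality applies in $\log t$. Afterwards $|w|$ is nonincreasing, by Proposition~\ref{rec} and the observation. Parseval's identity gives, for $t\ge1$ and uniformly in $\tau$,
\begin{equation}\label{unif}
\|F(\tau,\cdot,t)\|_{L^2(\cN)}\ll t^{O(1)}\bigl(\|F(\tau,\cdot,1)\|_{L^2(\cN)}+\|\partial_tF(\tau,\cdot,1)\|_{L^2(\cN)}\bigr).
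\end{equation}

Put $\hgt(Z):=\max_{\gamma\in\Sp_n(\Z)}\det\im(\gamma Z)$. If $\gamma$ has $C\ne0$, then $|\det(CZ+D)|\ge\det Y[Q]$ for an integral matrix $Q$ of full column rank \cite[\S\S11, 12]{Ma2}. By Hermite's inequality,
\begin{equation}\label{height}
\hgt(Z)\ll\det Y\cdot\min(1,\min Y)^{-2n}.
\end{equation}
Let $\mathcal M(R)$ be $1$ plus the supremum of $\det Y^{(\alpha+\beta)/2}|F|$ on $\{\hgt\le R\}$. It is finite, since this set is compact modulo $\Gamma(N)$, and it is the same for all $F|\gamma$.

Let $Z$ lie in Siegel's fundamental domain, with $\det Y$ large and at most $R$. Then $\min Y\gg1$, the entries of $Y$ are $O(R)$, and $t\gg\det Y^{1/n}$. Any point $Z_1$ within distance $1$ of $Z$ therefore has coordinates of size $R^{O(1)}$, and
\[
t_1\ge1,\qquad\min y_1\gg1,\qquad\det y_1\ll R^{1-1/n}.
\]
By the interior estimate, $|(F|\gamma)(Z)|$ is at most $R^{O(1)}$ times the supremum of $\|(F|\gamma)(\tau_1,\cdot,t_1)\|_{L^2(\cN)}$ over these points. Apply \eqref{unif}. By \eqref{height}, all points within distance $1$ of the fiber over $(\tau_1,1)$ have height $O(R^{1-1/n})$. The interior estimate for $\partial_t$ then gives
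\[
\mathcal M(R)\le R^{C}\mathcal M\bigl(R^{1-1/(2n)}\bigr)
\]
for a constant $C$ and all large $R$. Iteration yields $\mathcal M(R)\ll R^{2nC}$, and \eqref{height} completes the proof.
\end{proof}

\section{Siegel-Maass forms of large weight}\label{s3}

In this section $n\ge1$, $s>0$, and $F$ is harmonic, modular, and of moderate growth. We allow $\alpha-\beta\in\frac12\Z$, in which case $\Sp_n$ stands for its metaplectic cover. Let $\varphi_F(M):=(F|M)(i1_n)$. The complexified Lie algebra $\mathfrak g$ acts by right derivatives. It has the usual basis $K_{ab}$, $P^\pm_{ab}=P^\pm_{ba}$, in which the $P^-_{ab}$ commute with each other and kill the lifts of holomorphic functions, $K_{ab}\varphi_F=(\alpha-\beta)\delta_{ab}\varphi_F$, and
\begin{align*}
[P^-_{ab},P^+_{cd}]&=\delta_{bc}K_{da}+\delta_{bd}K_{ca}+\delta_{ac}K_{db}+\delta_{ad}K_{cb},\\
[K_{ab},P^-_{cd}]&=-\delta_{ac}P^-_{bd}-\delta_{ad}P^-_{cb}.
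\end{align*}
In a unitary representation $P^+_{ab}$ is adjoint to $P^-_{ab}$. Maass' factorization of $\Omega_{\alpha,\beta}$ \cite[\S8]{Ma2} says that harmonicity is equivalent to either of
\begin{equation}\label{lie}
\begin{aligned}
\textstyle\sum_cP^-_{ac}P^+_{cb}\,\varphi_F&=2\alpha(n+1-2\beta)\,\delta_{ab}\,\varphi_F,\\
\textstyle\sum_cP^+_{ac}P^-_{cb}\,\varphi_F&=2\beta(n+1-2\alpha)\,\delta_{ab}\,\varphi_F.
\end{aligned}
\end{equation}
The operators $\tr(P^+P^-)^j$ generate the invariant operators for our slash action. So $\varphi_F$ has an infinitesimal character and is an automorphic form.

By \eqref{ode}, the mean of $F$ over $\cN$ has the form
\[
F_{(1)}=\Phi F(\tau)+t^{-s}F^\flat(\tau),\qquad\text{with}\qquad \Phi F=(1+\theta/s)F_{(1)}.
\]
This defines the Siegel operator $\Phi$. The function $\Phi F$ is modular and of moderate growth. It is also harmonic of type $(\alpha,\beta)$: for $F_{(1)}$ at $v=0$ and $a,b\le g$, the operator in \eqref{hua} is that of degree $g$ minus $\frac18(y^{-1})_{ab}\theta$. If $n=1$, then $\Phi F$ is a constant.

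We use Langlands' criterion \cite[I.4.11]{MW}. An automorphic form on a semisimple group is square integrable if, along every maximal rational parabolic subgroup, all $\rho$-normalized exponents of its constant term have negative real part. Its right derivatives are then square integrable as well.

\begin{lemma}\label{L2}
Let $\mathsf X\in U(\mathfrak g)$. Suppose that for every $\gamma\in\Sp_n(\Z)$ it annihilates the lift of the function $Z\mapsto\Phi(F|\gamma)(\tau)$. Then $\mathsf X\varphi_F$ is square integrable.
\end{lemma}

\begin{proof}
Let $\psi$ run through the forms $\mathsf X\varphi_{F|\gamma}$. Let $\psi_{(j)}$ be the constant term along the maximal parabolic subgroup with Levi factor $\Sp_{n-j}\times\GL_j$, where $\GL_j$ acts on the last $j$ coordinates. Lemma~\ref{schur} applies to the corresponding constant term of $F|\gamma$. On the group, the operators $2L_{ab}+(\alpha+\beta)\delta_{ab}$ are the left derivatives along the standard basis of $\mathfrak{gl}_j$, so they commute with $\mathsf X$. Hence
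\[
(L^2+sL)\psi_{(j)}=0,\qquad L_{nn}\psi_{(1)}=-s\,\psi_{(1)},
\]
where the second equation is the hypothesis. The square root of the modulus character is $\det Y_0^{(2n-j+1)/4}$. So an eigenvalue $j\epsilon$ of $\tr L$ violates Langlands' criterion exactly if
\begin{equation}\label{bad}
2\re\epsilon+s\ge\tfrac{n-j}2 .
\end{equation}
Suppose that this happens for some $\psi$, and take $j$ minimal. Applying a polynomial in $\tr L$ to $\psi_{(j)}$, we obtain $\psi'\ne0$ with $\tr(L)\psi'=j\epsilon\,\psi'$.

We claim that $\psi'$ is left invariant under $\SL_j(\R)$. Fix $M$ in the product of the center of $\GL_j(\R)$, the group $\Sp_{n-j}(\R)$, and the maximal compact subgroup. Then $\psi''(U):=\psi'(UM)$ is an automorphic form on $\SL_j$. Let $H_i$ be the diagonal element with $1$ in the last $i$ coordinates and $0$ elsewhere. A normalized exponent of $\psi''$ along a parabolic subgroup of type $(j-i,i)$ is the restriction of a normalized exponent $\chi$ of some $\psi$. We have $\re\chi(H_j)\ge0$, and $\re\chi(H_i)<0$ by minimality. Thus $\re\chi(H_i-\frac ijH_j)<0$, and $\psi''$ is square integrable.

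Write $L=L^0+\epsilon$ on $\psi'$. By \eqref{comm}, the entries of $L^2+sL$ with $a\ne b$ are
\[
S_{ab}+c\,L^0_{ab},\qquad S_{ab}:=\tfrac12\sum_d(L^0_{ad}L^0_{db}+L^0_{db}L^0_{ad}),\qquad c:=2\epsilon+s+\tfrac j4 .
\]
The entries of $L^2+sL$ span an $\mathrm{Ad}$-stable subspace of the enveloping algebra (compare \cite{OS}). So the same relations hold for right derivatives, on the whole unitary module generated by $\psi''$. There $S_{ab}$ is symmetric and $L^0_{ab}$ is skew-symmetric. Taking adjoints gives $\re(c)L^0_{ab}=0$, and $\re c>0$ by \eqref{bad}. Hence $\psi''$ is constant, which proves the claim.

Thus $L$ acts on $\psi'$ as the scalar $\epsilon$, and $\psi'$ is invariant under $H\cap\SL_j(\R)$. The mean of $\psi_{(j)}$ over that group is a mean of translates of $\psi_{(1)}$ by elements of $\Sp_{n-1}(\R)$. So $L_{nn}\psi'=-s\psi'$, that is, $\epsilon=-s$. This contradicts \eqref{bad}.
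\end{proof}

\begin{prop}\label{hol}
Let $\kappa\in\frac12\Z$ with $\kappa>\frac{n+3}2$. Every harmonic modular $F$ of type $(\kappa,0)$ and of moderate growth is holomorphic.
\end{prop}

\begin{proof}
By induction on $n$, all $\Phi(F|\gamma)$ are holomorphic. By Lemma~\ref{L2}, $\psi:=P^-_{11}\varphi_F$ is square integrable. The second equation in \eqref{lie} and the commutation rules give
\[
\sum_cP^+_{1c}P^-_{1c}\psi=-2\Bigl(\sum_cK_{c1}P^-_{1c}+K_{11}P^-_{11}\Bigr)\varphi_F=-2\bigl((\kappa-n-1)+(\kappa-2)\bigr)\psi .
\]
Hence $\sum_c\|P^-_{1c}\psi\|^2=2(n+3-2\kappa)\|\psi\|^2$, and $\psi=0$. The conjugates of $P^-_{11}$ under the maximal compact subgroup span all $P^-_{ab}$, so $F$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eis}]
Let $F\in\MM_k^{(n)}(\Gamma)$. It has moderate growth by Proposition~\ref{koecher}. Its values at the cusps are $c_F(\gamma):=\Phi^n(F|\gamma)$ for $\gamma\in\Sp_n(\Z)$.

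Suppose that $c_F=0$. By induction on the degree, for forms of moderate growth, all $\Phi(F|\gamma)$ vanish. So $\varphi_F$ is square integrable by Lemma~\ref{L2}. Now \eqref{lie} gives $\sum_c\|P^+_{1c}\varphi_F\|^2=(n+2-2k)\|\varphi_F\|^2$, and hence $F=0$.

Let $\Gamma_\infty\subset\Sp_n(\Z)$ be the subgroup with $C=0$. We claim that
\begin{equation}\label{cusp}
c_F(\gamma M)=\det D^{\,k-1}c_F(\gamma)\qquad(M\in\Gamma_\infty).
\end{equation}
This is clear for translations, and for $Z\mapsto Z[U]$ with $U$ upper triangular. It remains to treat the transposition of two neighboring coordinates. After applying a power of $\Phi$, we may assume that they are the last two. By Lemma~\ref{schur}, the constant term $F_{(2)}$ solves in $Y_0$ the system of degree $2$ for $T=0$, with $\alpha+\beta$ replaced by $s+\frac32>2$. By Maass \cite{Ma1} (see \cite[Theorem 2(a)]{BRR}), it is the sum of a term independent of $Y_0$ and terms homogeneous of degrees $-s-\frac12$ and $-2s$. The first term is $\Phi^2F$, and it is unchanged when the two coordinates are swapped. This proves \eqref{cusp}.

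Conversely, let $c$ be any function on $\Gamma\backslash\Sp_n(\Z)$ that satisfies \eqref{cusp}, and put
\[
E_c(\sigma):=\sum_{M\in\Gamma_\infty\backslash\Sp_n(\Z)}c(M^{-1})\;1|M,
\]
with the action of type $(\frac12+\sigma,k-\frac12+\sigma)$. For large $\sigma$ this series is harmonic, and termwise passage to the limit gives $\Phi^n(E_c(\sigma)|\gamma)=c(\gamma)$. The series continues meromorphically, with Laurent coefficients of moderate growth \cite[IV.1]{MW}. Both properties persist, since the operators $1+\theta/s$ that make up $\Phi^n$ are meromorphic in $\sigma$ and regular at $0$. The leading coefficient of a pole at $\sigma=0$ would be a nonzero element of $\MM_k^{(n)}(\Gamma)$ that vanishes at all cusps. So there is no pole, and $E_c(0)\in\MM^{(n)}_k(\Gamma)$ has cusp values $c$. Thus $F=E_{c_F}(0)$. For $\Gamma=\Sp_n(\Z)$ the function $c$ is constant, and \eqref{cusp} allows $c\neq0$ exactly for odd $k$.
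\end{proof}

\begin{remark}
For even $n$ the first assertion of Theorem~\ref{eis} fails at $k=\frac{n+2}2$. If $f$ is a holomorphic form of weight $\frac n2$, then $\det Y^{-1/2}\ov f$ is harmonic by \eqref{lie}, and all its cusp values vanish.
\end{remark}

\section{Harmonic skew-Maass-Jacobi forms}\label{s4}

Let $m>0$. Let $\phi$ be real-analytic on $\HH_g\times\C^g$ and holomorphic in $z$. Suppose that $\phi(\tau,z)e(m\tau')$ is invariant under $\Gamma\cap G^{\mathrm J}$ for the action of type $(\frac12,k-\frac12)$. Then
\begin{equation}\label{theta}
\phi(\tau,z)=\sum_{r\in N^{-1}\Z^g}h_r(\tau)\,e\bigl(\tfrac{\tau[r]}{4m}+\tp rz\bigr),
\end{equation}
where $h_r$ depends only on $r$ modulo $2mN\Z^g$. By the theta transformation formula, the $h_r$ are modular of type $(0,k-\frac12)$ on a congruence subgroup of the metaplectic group.

\begin{defn}\label{defJ}
Such a function $\phi$ is a \emph{harmonic skew-Maass-Jacobi form} of degree $g$, weight $k$, and index $m$ if all $h_r$ are harmonic of type $(0,k-\frac12)$ and of moderate growth. It is \emph{skew-holomorphic} if in addition the $h_r$ are antiholomorphic. Equivalently, the heat operators $8\pi im\,\partial_{ab}-\partial_{z_a}\partial_{z_b}$ with $a,b\le g$ annihilate $\phi$.
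\end{defn}

For $g=1$, the Casimir operator $\mathcal C^{\mathrm{sk}}_{k,m}$ of \cite{BRR} acts on the $h_r$ as a multiple of $\Omega_{0,k-\frac12}$. So at full level our forms lie in the space $\widehat{\mathbb J}^{\mathrm{sk}}_{k,m}$ of \cite{BRR}, and the skew-holomorphic ones make up $\Jsk_{k,m}$. Proposition~\ref{hol}, applied to $\ov{h_r}$ in degree $g$, gives the following.

\begin{cor}\label{jachol}
If $k>\frac{g+4}2$, then every harmonic skew-Maass-Jacobi form of degree $g$ and weight $k$ is skew-holomorphic.
\end{cor}

\section{Kohnen's limit process}\label{s5}

\subsection{Scalar-valued forms}

The limit process turns out to be the projection to the kernel of $\Box$.

\begin{prop}\label{limit}
Let $F$ be a smooth solution of \eqref{fiber} that has moderate growth and is invariant under $H\cap\Gamma(N)$. Let $m>0$ and $G:=t^\beta e(-m\tau')F_m$. As $t\to\infty$,
\[
G\to\phi\qquad\text{and}\qquad t\,\partial_t^{\,i}G\to0\quad(i\ge1),
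\]
locally uniformly with all derivatives in $(\tau,z)$. The limit $\phi$ has the form \eqref{theta} with $h_r$ of moderate growth. If $F$ is harmonic of type $(\alpha,\beta)$, then the $h_r$ are harmonic of type $(\alpha-\frac12,\beta)$.
\end{prop}

\begin{proof}
By moderate growth, all coefficients $w$ of $F_m$ are recessive. For $\lambda=j\mu$, equation \eqref{ode} shows that $u_j:=t^\beta e^{\mu t}w$ satisfies
\begin{equation}\label{kummer}
\theta^2u_j=(2\mu t+2\beta-s)\,\theta u_j+\bigl(j\mu t-\beta(\beta-s)\bigr)u_j .
\end{equation}
We take for $u_j$ a nonzero real multiple of $t^\beta U(\beta+\frac j2,s+1,2\mu t)$, where $U$ is Tricomi's function. Then $u_j$ is asymptotic to a nonzero multiple of $t^{-j/2}$, and $\theta u_j\to0$.

Choose $t_0$ with $\mu t_0>|2\beta-s|+|\beta(\beta-s)|$ and $u_0(t_0)\ne0$. Let $j\ge1$ and $t\ge t_0$. The first coefficient on the right of \eqref{kummer} is at least $\mu t$, and the second lies in $(0,2j\mu t]$. So $|u_j|$ is nonincreasing. Moreover $|\theta u_j|\le2j|u_j|$, because otherwise $|\theta u_j|$ would increase from that point on. We may therefore normalize $u_j(t_0)=1$ for all $j$. If $\mathrm{pr}_j$ is the projection to the $j$-th eigenspace of the oscillator, then in \eqref{schr}
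\[
t^\beta e^{\mu t}f_r(\tau,\cdot,t)=t_0^\beta e^{\mu t_0}\sum_{j\ge0}u_j(t)\,\mathrm{pr}_jf_r(\tau,\cdot,t_0).
\]
The Hermite components of a Schwartz function decay faster than any power of $j$ in every Schwartz seminorm. Here this holds locally uniformly in $\tau$, also after differentiation in $\tau$. By dominated convergence, the left side tends to $h_r(\tau)e^{-\mu|\xi|^2}$ and its $\theta$-derivative tends to $0$. The function $h_r$ is a constant multiple of $\int f_r(\tau,\xi,t_0)e^{-\mu|\xi|^2}d\xi$, so it has moderate growth. This proves $G\to\phi$ and the case $i=1$. By \eqref{kummer},
\[
t\partial_t^2G=(2\mu t+2\beta-s-1)\partial_tG+\bigl(\Box'-\beta(\beta-s)/t\bigr)G,
\]
where $\Box':=e(-m\tau')\,\Box\,e(m\tau')$ annihilates $\phi$. This equation and its $t$-derivatives give the cases $i\ge2$. The same limits hold with $y'$ in place of $t$ as the third coordinate and in the factor $t^\beta$.

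Now let $F$ be harmonic. Each term of \eqref{schr} is harmonic, and so is its $H$-translate $f_r(\tau,y^{1/2}p,t)e(mx')$. Write the latter as $y'^{-\beta}e(m\tau')\widetilde G(\tau,v,y')$. Then $\widetilde G\to h_r(\tau)$ and $y'\partial_{y'}^{\,i}\widetilde G\to0$, with all derivatives. In \eqref{hua} with $a\le g$ and $b=n$, every term tends to $0$ except those in which $\partial_{nn}$ falls on $e(m\tau')$. Hence
\[
y'\,\ov\partial_{an}\widetilde G\to-\sum_{c\le g}v_c\,\ov\partial_{ac}h_r,\qquad\text{and so}\qquad y'\,\ov\partial_{an}\partial_{bn}\widetilde G\to\tfrac i4\,\ov\partial_{ab}h_r\quad(b\le g).
\]
Therefore \eqref{hua} with $a,b\le g$ tends to
\[
\sum_{c,d\le g}y_{cd}\,\ov\partial_{ac}\partial_{bd}h_r+\tfrac{i\beta}2\partial_{ab}h_r-\tfrac i2\bigl(\alpha-\tfrac12\bigr)\ov\partial_{ab}h_r=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is Proposition~\ref{koecher}. Since $\det Y=t\det y$, the limit $\cK_m(F)$ is the function $\phi$ of Proposition~\ref{limit} for $(\alpha,\beta)=(\frac12,k-\frac12)$. The Jacobi group commutes with translations in $y'$, and its factors of automorphy do not involve $\tau'$. So $\phi\,e(m\tau')$ inherits the invariance of $F_m$ under $\Gamma\cap G^{\mathrm J}$. This proves (b). The first claim in (c) is Corollary~\ref{jachol}. For the second, the equations $(\partial_{nn}\partial_{ab}-\partial_{an}\partial_{bn})F_m=0$ become the heat equations for $\phi$ in the limit.
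\end{proof}

\subsection{Vector-valued forms}

From now on $n=2$ and $\ell:=k-1\ge1$. We consider homogeneous polynomials $\bF(Z,w)=\sum F_{a_1\cdots a_{2\ell}}(Z)\,w_{a_1}\cdots w_{a_{2\ell}}$ in $w\in\C^2$, with symmetric coefficient tensors. For $B:=\frac12(E_{ab}+E_{ba})$, where the $E_{ab}$ are the matrix units, the covariant derivative is
\[
\nabla_{ab}\bF:=\partial_{ab}\bF+\tfrac1{2i}\bigl(\tp{(BY^{-1}w)}\,\partial_w-\ell\tr(BY^{-1})\bigr)\bF .
\]

\begin{defn}\label{defV}
The space $\VV_k(\Gamma)$ consists of the real-analytic $\bF$ of moderate growth with the following properties.
\begin{enumerate}
\item $\bF(MZ,w)=\det(CZ+D)^{-\ell}\,\bF(Z,\tp{(CZ+D)}w)$ for all $M\in\Gamma$.
\item The tensor $\nabla_{ab}F_{a_1\cdots a_{2\ell}}$ is totally symmetric, and $\sum_{c,d}Y_{cd}\,\ov\partial_{ac}F_{d\,a_2\cdots a_{2\ell}}=0$.
\end{enumerate}
\end{defn}

Under the subgroup $\mathrm{SU}(2)$ of the stabilizer of a point, the complexified cotangent space consists of two copies of $\mathrm{Sym}^2$. Condition (2) says that the full covariant derivative $(\nabla\bF,\ov\partial\bF)$ lies in the $\mathrm{Sym}^{2\ell+2}$-isotypic part. In particular, it is invariant under $\Sp_2(\R)$. Let $F_j$ be the component with $j$ indices equal to $1$. The component $F_0=\bF(Z,\binom01)$ transforms under the Jacobi group with weight $1-k$.

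\begin{proof}[Proof of Theorem~\ref{vec}(a)]
The functions $G_j:=\sum_i\binom ji p^iF_{j-i}$ transform as scalars under $H$, and $G_0=F_0$. At $v=0$ we have
\begin{gather*}
\nabla_{22}F_j=\bigl(\partial_{\tau'}+\tfrac{\ell-j}{2it}\bigr)G_j,\qquad
\nabla_{12}F_j=\tfrac12\cD G_j+\tfrac{2\ell-j}{4it}G_{j+1},\\
\nabla_{11}F_0=\bigl(\partial_\tau-\tfrac\ell{2iy}\bigr)G_0,\qquad
\partial_{\ov z}F_1=\ov\cD G_1+\tfrac1{2iy}G_0 .
\end{gather*}
So condition (2) gives the following equations at $v=0$, and by $H$-invariance everywhere:
\begin{gather}
\bigl(\partial_{\tau'}-\tfrac{j+2}{4it}\bigr)G_{j+1}=\tfrac12\cD G_j\qquad(j=0,1),\label{v1}\\
\tfrac y2\ov\cD G_1+\bigl(t\partial_{\ov{\tau'}}+\tfrac1{4i}\bigr)G_0=0,\label{v2}\\
\bigl(\partial_\tau+p\partial_z+p^2\partial_{\tau'}-\tfrac\ell{2iy}\bigr)G_0=\tfrac12\cD G_1+\tfrac{2\ell-1}{4it}G_2.\label{v3}
\end{gather}
Apply $\partial_{\tau'}-\frac1{2it}$ to \eqref{v2}, and use \eqref{v1} and $y\ov\cD\cD=-\Box+i\partial_{x'}$. The result is
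\[
\bigl(-\tfrac14\Box+t\partial_{\tau'}\partial_{\ov{\tau'}}+\tfrac i4\partial_{\ov{\tau'}}+\tfrac1{8t}\bigr)G_0=0 .
\]
Equivalently, $G_0/t$ satisfies \eqref{fiber} with $\alpha=\beta=1$. Write the $m$-th Fourier-Jacobi term of $G_j$ as $g_j(\tau,z,t)e(m\tau')$. By Proposition~\ref{limit}, $g_0$ converges with all derivatives to $\psi:=\cL_m(F_0)$, which has the form \eqref{theta} with coefficients of moderate growth.

With $\cD':=\partial_z+2i\mu p$, equation \eqref{v1} reads $\partial_tg_{j+1}=(2\mu+\frac{j+2}{2t})g_{j+1}+i\cD'g_j$. Since $g_{j+1}\ll t^{O(1)}e^{\mu t}$, it follows that
\[
g_{j+1}(t)=-i\int_t^\infty e^{-2\mu(t'-t)}(t/t')^{\frac{j+2}2}\,\cD'g_j(t')\,dt' .
\]
Hence $g_1\to\cD'\psi/2i\mu$ with all derivatives, and $g_2$ converges as well. We have
\[
\tfrac1{4i\mu}\cD'^2=\tfrac1{4i\mu}\partial_z^2+p\partial_z+i\mu p^2+\tfrac1{4iy},
\]
so \eqref{v3} tends to $\bigl(\partial_\tau-\frac1{4i\mu}\partial_z^2-\frac{k-1/2}{2iy}\bigr)\psi=0$. This is the heat equation for $\cK_m(\bF)=y^{\frac12-k}\psi$. Finally, $\psi$ has weight $1-k$, so $\cK_m(\bF)$ has type $(\frac12,k-\frac12)$.
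\end{proof}

\begin{proof}[Proof of Theorem~\ref{vec}(b)]
\emph{The lift.} Let $V$ be the real vector space of the functions
\[
\lambda(Z)=b_1+b_2\tau-rz+ma_1\tau'+ma_2\det Z .
\]
The group $\Sp_2(\R)$ acts on $V$ by $\lambda\mapsto\det(CZ+D)\lambda(MZ)$. It preserves the form $Q(\lambda):=\frac{r^2}{4m}+a_2b_1-a_1b_2$ of signature $(3,2)$. For $\rho\in\Z/2m\Z$, let $\Lambda_\rho$ be the set of $\lambda$ with integral $a_i,b_i,r$ and $r\equiv\rho$. Let $\Gamma_m\subset\Sp_2(\Z)$ be the common stabilizer of the $\Lambda_\rho$. It has finite index. One checks on generators that it contains the integral Jacobi group, and that $\Gamma_1$ also contains the swap of $\tau$ and $\tau'$. Hence $\Gamma_1=\Sp_2(\Z)$.

Each $Z$ determines an orthogonal splitting $\lambda=(\mathsf x,\mathsf y)\in\R^3\oplus\R^2$, with $Q=\frac12(|\mathsf x|^2-|\mathsf y|^2)$ and $|\mathsf y|^2=|\lambda(Z)|^2/(2m\det Y)$. The expression
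\[
P_\lambda(Z,w):=\det Y\cdot\partial_Z[w]\bigl(\lambda(Z)/\det Y\bigr)
\]
is covariant of weight $\det^{-1}\mathrm{Sym}^2$. At $Z=i1_2$ it equals
\[
\tfrac12(b_2-ma_1)(w_1^2-w_2^2)-rw_1w_2+\tfrac i2(b_1+ma_2)(w_1^2+w_2^2),
\]
which is an isotropic linear form in $\mathsf x$. So $P_\lambda^\ell$ is a harmonic polynomial of degree $\ell$ in $\mathsf x$. For $\omega\in\HH_1$ and $\eta:=\im\omega$ put
\[
\Theta_\rho:=\sum_{\lambda\in\Lambda_\rho}P_\lambda(Z,w)^\ell\,\mathcal G,\qquad \mathcal G:=e(\omega Q(\lambda))\,e^{-2\pi\eta|\mathsf y|^2}.
\]
By \cite[Theorem 4.1]{Bor}, such theta series with a harmonic polynomial of bidegree $(d^+,d^-)$ in $(\mathsf x,\mathsf y)$ have type $(\frac32+d^+,1+d^-)$ in $\omega$. Their Weil representation is that of the Jacobi theta functions of index $m$. Let $\phi\in\Jsk_{k,m}$ have the components $h_\rho$. Then $\eta^{k+\frac12}\sum h_\rho\Theta_\rho$ is invariant under $\SL_2(\Z)$, and we define
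\[
\bF_\phi(Z,w):=\frac1{2(-m)^\ell}\int_{\SL_2(\Z)\backslash\HH_1}\eta^{k+\frac12}\sum_\rho h_\rho(\omega)\Theta_\rho\;d^*\omega,
\]
where $d^*\omega$ is the hyperbolic measure. The term $\lambda=0$ vanishes, so the integrand decays exponentially in $\eta$. The rate is at least an inverse polynomial in the entries of $Z$ and $Y^{-1}$. Thus $\bF_\phi$ is real-analytic, has moderate growth, and satisfies (1) for $\Gamma_m$.

\emph{The differential equations.} The covariant derivatives at a point act on the summands through the vector fields $\mathsf x_i\partial_{\mathsf y_j}+\mathsf y_j\partial_{\mathsf x_i}$. For a harmonic polynomial $P(\mathsf x)$ of degree $\ell$, the polynomial $P_i:=\mathsf x_iP-\frac{|\mathsf x|^2}{2\ell+1}\partial_iP$ is harmonic of degree $\ell+1$, and
\begin{align*}
(\mathsf x_i\partial_{\mathsf y_j}+\mathsf y_j\partial_{\mathsf x_i})(P\mathcal G)&=\mathsf y_j(\partial_iP-4\pi\eta\,\mathsf x_iP)\,\mathcal G\\
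&=-4\pi\eta\,\mathsf y_jP_i\,\mathcal G+\tfrac{4i}{2\ell+1}\,\eta^{\frac12-\ell}\,\partial_\omega\bigl(\eta^{\ell+\frac12}\,\mathsf y_j\,\partial_iP\,\mathcal G\bigr).
\end{align*}
Let $\Theta'_\rho$ be the theta series with polynomial $\mathsf y_j\partial_iP$. The differential form $\eta^{\ell+\frac12}\sum h_\rho\Theta'_\rho\,d\ov\omega$ is invariant and decays exponentially. Since $\partial_\omega h_\rho=0$, the second term above contributes a multiple of its exterior derivative, whose integral vanishes by Stokes' theorem. The first term depends on $\mathsf x_i\otimes P$ only through its component $P_i$ in $\mathrm{Sym}^{2\ell+2}$. This is condition (2).

\emph{The limit.} Take $w=\binom01$ and put $\mathsf A:=a_1+a_2\tau$. Then $P_\lambda=m\mathsf A+\frac i{2t}\lambda(Z)$. We apply Poisson summation in $(b_1,b_2)$ with the characters $e(c_2b_1-c_1b_2)$. Put
\begin{gather*}
\mathsf C:=c_1+c_2\tau,\qquad U:=\mathsf A\omega+\mathsf C,\qquad U':=\ov{\mathsf A}\omega+\ov{\mathsf C},\\
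\delta:=a_2c_1-a_1c_2,\qquad p':=a_2q-a_1p,\qquad q':=c_2q-c_1p .
\end{gather*}
The phase is $(a_2\omega+c_2)b_1-(a_1\omega+c_1)b_2=\Xi(b_1+b_2\tau)$, where $\Xi(\zeta):=(U\ov\zeta-U'\zeta)/2iy$. Moreover $\lambda(Z)=b_1+b_2\tau+\zeta_0$ with $\zeta_0=m\mathsf A(\tau'-pz)-(r+mp')z$, and
\[
-\Xi(\zeta_0)=m\delta(\tau'-pz)+\tfrac{mt}y\,U\ov{\mathsf A}+(r+mp')(p'\omega+q').
\]
The Gaussian integral is
\[
\frac1y\int_\C\Bigl(m\mathsf A+\frac{i\zeta}{2t}\Bigr)^{\ell}e^{-\frac{\pi\eta|\zeta|^2}{myt}}e(\Xi(\zeta))\,d^2\zeta
=\frac{mt}\eta\Bigl(\frac{im(\mathsf A\ov\omega+\mathsf C)}{2\eta}\Bigr)^{\ell}e^{-\frac{\pi mt\,UU'}{\eta y}} .
\]
Use $U'-2i\eta\ov{\mathsf A}=\ov U$ and sum over $r$. We find that $\eta^{k+\frac12}\sum h_\rho\Theta_\rho$ is the sum over all integral $a_i,c_i$ of
\begin{multline*}
mt\,\eta^{k-\frac12}\Bigl(\frac{im(\mathsf A\ov\omega+\mathsf C)}{2\eta}\Bigr)^{\ell}e^{-\frac{\pi mt|\mathsf A\omega+\mathsf C|^2}{\eta y}}\,e\bigl(m\delta(\tau'-pz)\bigr)\\
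\times e\bigl(mp'(p'\omega+q')\bigr)\,\phi(\omega,p'\omega+q').
\end{multline*}
By the transformation law of $\phi$, replacing $\omega$ by $\gamma\omega$ in this term, for $\gamma\in\SL_2(\Z)$, has the same effect as replacing the rows $(a_i,c_i)$ by $(a_i,c_i)\gamma$.

The $m$-th Fourier-Jacobi term comes from $\delta=1$. These matrices form one free orbit, represented by $\mathsf A=-1$ and $\mathsf C=\tau$, for which $(p',q')=(p,q)$. Unfolding gives a factor $2$. So the $m$-th term of $\bF_\phi(Z,\binom01)$ is $e(m\tau')$ times
\[
\int_{\HH_1}\Bigl(\frac{\tau-\ov\omega}{2i\eta}\Bigr)^{\ell}\eta^{k-\frac12}\,\phi(\omega,p\omega+q)\,e\bigl(mp^2(\omega-\tau)\bigr)\cdot mt\,e^{-\frac{\pi mt|\omega-\tau|^2}{\eta y}}\,d^*\omega .
\]
The factor before the dot is continuous and independent of $t$. It grows at most polynomially in $|\omega-\tau|^2/\eta y$, which justifies the unfolding. The factor after the dot is a probability measure that concentrates at $\omega=\tau$ as $t\to\infty$. The integral therefore tends to $y^{k-\frac12}\phi(\tau,z)$, and $\cK_m(\bF_\phi)=\phi$.
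\end{proof}

\begin{thebibliography}{99}

\bibitem{Ara} T. Arakawa, Siegel's formula for Jacobi forms, \emph{Internat. J. Math.} 4 (1993), 689--719.

\bibitem{BMS} H. Bass, J. Milnor, and J.-P. Serre, Solution of the congruence subgroup problem for $\SL_n$ ($n\ge3$) and $\Sp_{2n}$ ($n\ge2$), \emph{Publ. Math. IH\'ES} 33 (1967), 59--137.

\bibitem{Bor} R. Borcherds, Automorphic forms with singularities on Grassmannians, \emph{Invent. Math.} 132 (1998), 491--562.

\bibitem{BRR} K. Bringmann, M. Raum, and O. Richter, Kohnen's limit process for real-analytic Siegel modular forms, \emph{Adv. Math.} 231 (2012), 1100--1118; arXiv:1105.5482.

\bibitem{Bru} J. Bruinier, \emph{Borcherds products on $\mathrm O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.

\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.

\bibitem{Hof} E. Hofmann, The Fourier-Jacobi expansion of the singular theta lift, arXiv:2212.05004.

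\bibitem{Ike} T. Ikeda, On the theory of Jacobi forms and Fourier-Jacobi coefficients of Eisenstein series, \emph{J. Math. Kyoto Univ.} 34 (1994), 615--636.

\bibitem{Ko1} W. Kohnen, Jacobi forms and Siegel modular forms: recent results and problems, \emph{Enseign. Math.} 39 (1993), 121--136.

\bibitem{Ko2} W. Kohnen, Non-holomorphic Poincar\'e-type series on Jacobi groups, \emph{J. Number Theory} 46 (1994), 70--99.

\bibitem{Kud} S. Kudla, Another product for a Borcherds form, in: Contemp. Math. 664, Amer. Math. Soc., 2016.

\bibitem{Ma1} H. Maass, Die Differentialgleichungen in der Theorie der Siegelschen Modulfunktionen, \emph{Math. Ann.} 126 (1953), 44--68.

\bibitem{Ma2} H. Maass, \emph{Siegel's modular forms and Dirichlet series}, Lecture Notes in Math. 216, Springer, 1971.

\bibitem{MiW} R. Miatello and N. Wallach, Automorphic forms constructed from Whittaker vectors, \emph{J. Funct. Anal.} 86 (1989), 411--487.

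\bibitem{MT} S. Miller and T. Trinh, On the nonexistence of automorphic eigenfunctions of exponential growth on $\SL(3,\Z)\backslash\SL(3,\R)/\mathrm{SO}(3,\R)$, arXiv:1811.02027.

\bibitem{Miy} T. Miyazaki, On Saito-Kurokawa lifting to cohomological Siegel modular forms, \emph{Manuscripta Math.} 114 (2004), 139--163.

\bibitem{Miy2} T. Miyazaki, On confluent hypergeometric functions and real analytic Siegel modular forms of degree 2, in: RIMS K\^oky\^uroku 1871.

\bibitem{MS} T. Miyazaki and Y. Saito, Theta lifts to certain cohomological representations of indefinite orthogonal groups, arXiv:2307.02926.

\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem{Mui} R. Muirhead, Systems of partial differential equations for hypergeometric functions of matrix argument, \emph{Ann. Math. Statist.} 41 (1970), 991--1001.

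\bibitem{OS} T. Oshima and N. Shimeno, Boundary value problems on Riemannian symmetric spaces of the noncompact type, in: Progr. Math. 306, Birkh\"auser, 2013.

\bibitem{PS} I. Piatetski-Shapiro, On the Saito-Kurokawa lifting, \emph{Invent. Math.} 71 (1983), 309--338.

\bibitem{RR} M. Raum and O. Richter, The skew-Maass lift I, \emph{Res. Math. Sci.} 6 (2019); arXiv:1810.06810.

\bibitem{Sko} N.-P. Skoruppa, Explicit formulas for the Fourier coefficients of Jacobi and elliptic modular forms, \emph{Invent. Math.} 102 (1990), 501--520.

\bibitem{Wei} R. Weissauer, \emph{Stabile Modulformen und Eisensteinreihen}, Lecture Notes in Math. 1219, Springer, 1986.

\end{thebibliography}

\end{document}
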